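\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\feeds}{\rightsquigarrow}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Belief Propagation Converges\\ up to the Spin-Glass Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that loopy belief propagation converges on sparse graphs whose
couplings carry random signs, under a condition obtained from the
classical one by squaring every edge weight. The external fields are
arbitrary, and the graph need only have moderate degrees and well
separated short cycles. For the Ising spin glass on a random $d$-regular
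graph, the guarantee improves from $(d-1)\tanh J<1$ to
$(d-1)\tanh^2 J<1$, and the new threshold is sharp. For Gaussian models,
walk-summability is replaced by uniform positive definiteness of the
computation trees, and the algorithm matches the rate of Chebyshev
iteration without any tuning. The results concern the actual iteration
on a finite graph, run for an unlimited number of steps.
\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{onsider} a graph with a random variable at each node
and an interaction along each edge. Belief propagation estimates the
marginal distributions by passing messages between neighbors. It is
exact on a tree, but it is mostly used on graphs with cycles, where the
messages may never settle. Moallemi and Van Roy \cite{MVR06} proved
convergence for a family of Gaussian models that arises in distributed
averaging, and they stressed how few natural families admit such a
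proof. Bipartite matching \cite{BSS08} and ferromagnets with aligned
fields \cite{Koehler19} are two others. Each of these proofs uses
special structure, such as agreement among the signs of the
interactions.

The standard test case for the algorithm lacks that structure. It is the
{\it spin glass}, in which each interaction is attractive or repulsive
at random. Two kinds of rigorous results apply to it.
\begin{enumerate}
\item {\bf (worst-case contraction)} The conditions of
\cite{TJ02,Ihler05,MK07} give convergence when the total strength of all
long paths into a node is small. Walk-summability \cite{MJW06,MVR09}
plays the same role for Gaussian models. These conditions ignore signs.
On a $d$-regular graph they require couplings of order $1/d$.
\item {\bf (density evolution)} During the first iterations a message
sees only a tree, and its distribution can be computed exactly
\cite{RU01}. This accounts for cancellation between signs
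\cite{CCST86}. However, it lets the graph grow while the number of
iterations is held fixed, or at most comparable to the girth. It does
not tell us whether the algorithm converges on a given finite graph.
\end{enumerate}

Stability calculations and simulations \cite{Kab03,MK05} indicate that
the algorithm converges until the spin-glass transition, where the
couplings have order $1/\sqrt d$. We prove this. Our contributions are
as follows.
\begin{enumerate}
\item For Ising models with random signs and arbitrary fields, we prove
geometric convergence whenever the sum of the {\it squared} path
strengths decays exponentially.
\item We deduce convergence throughout the high-temperature phase of the
spin glass on random regular and Erd\H{o}s--R\'enyi graphs. For regular
graphs we show that the threshold cannot be improved.
\item For Gaussian models with random signs, we prove convergence
whenever the computation trees are uniformly positive definite. Apart
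from the boundary case, this is necessary for the algorithm to be well
defined.
\item We show that the Gaussian algorithm attains a square-root
acceleration. This is the effect found in \cite{MVR06} on the cycle, and
it turns out to be typical when signs are random.
\end{enumerate}

A related line of work bounds the spectra of randomly signed or weighted
non-backtracking matrices \cite{Bor20,BLM18,MOP20,SM22}. These matrices
are the linearizations of belief propagation at a fixed point known in
advance, as in a model without fields. When fields are present, the
linearization has weights that depend on the very signs that are
supposed to produce cancellation. Our main tool is a norm bound that
allows such dependence.

\section{Algorithm}

Let $(V,E)$ be a simple graph with $n$ nodes, and let $\vec E$ contain
both orientations of every edge. A directed edge $e$ has tail $e^-$ and
head $e^+$. We write $e'\feeds e$ if $(e')^+=e^-$ and $e'$ is not the
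reversal of $e$. A {\it path} of length $t$ is a sequence
$\gamma=(e_1\feeds\cdots\feeds e_t)$. Thus paths never backtrack, but
they may repeat edges. Given {\it strengths} $\theta_e\ge0$, set
$\theta(\gamma)=\theta_{e_1}\cdots\theta_{e_t}$. A {\it ball} is the
subgraph induced by the nodes within a given distance of a node.

Each undirected edge carries a sign $\sigma_e\in\{-1,1\}$, shared by its
two orientations. The signs are independent and uniform. All other data
are fixed before the signs are drawn.

\subsection{Intuitive Interpretation}

Suppose that the graph is a tree, and perturb the messages at distance
$t$ from the root. The effect on the root is a sum with one term for
each path $\gamma$ of length $t$. That term has size at most of order
$\theta(\gamma)$, where $\theta_e$ bounds the sensitivity of the message
on $e$ to its input. If the signs conspire, the effect can be as large
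as $\sum_\gamma\theta(\gamma)$. If they are random, it is of order
$(\sum_\gamma\theta(\gamma)^2)^{1/2}$.

Now suppose that the graph has cycles. After enough iterations, the
messages at distance $t$ depend on the signs near the root, so the
second estimate is no longer justified. By then the changes per
iteration are small, but a single unstable direction could amplify them
again. To prove convergence we must exclude every such direction.

\subsection{Ising Models}

Given magnitudes $J_{ij}\ge0$ and fields $h\in\R^n$, the model is
\[
p(x)\propto\exp\Big(\sum_{i\in V}h_ix_i
+\sum_{(i,j)\in E}\sigma_{ij}J_{ij}x_ix_j\Big),
\qquad x\in\{-1,1\}^n .
\]
Set $\theta_e=\tanh J_e$ and $f_e(H)=\artanh(\theta_e\tanh H)$. In
log-likelihood form, the synchronous sum-product algorithm is
\begin{equation}\label{eq:bp}
H_e(t)=h_{e^-}+\sum_{e'\feeds e}u_{e'}(t),
\qquad
u_e(t+1)=\sigma_e f_e(H_e(t)).
\end{equation}
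Node $i$ estimates its mean by $\tanh(h_i+\sum_{e^+=i}u_e(t))$.
Differentiation gives
\begin{equation}\label{eq:f}
|f_e|\le J_e,\qquad 0\le f_e'\le\theta_e\le1,\qquad |f_e''|\le2 .
\end{equation}

\subsection{Gaussian Models}

Given magnitudes $w_{ij}\ge0$, let $W$ be the symmetric matrix with
entries $\sigma_{ij}w_{ij}$ on the edges and zeros elsewhere. A Gaussian
model, scaled to have unit diagonal, has precision matrix $I-W$ and mean
$(I-W)^{-1}y$ for some $y\in\R^n$. Starting from $g_e(0)=1$ and
$z_e(0)=0$, belief propagation computes
\begin{align}
g_e(t+1)&=\Big(1-\sum_{e'\feeds e}w_{e'}^2\,g_{e'}(t)\Big)^{-1},
\label{eq:g}\\
z_e(t+1)&=\sigma_ew_eg_e(t)\Big(y_{e^-}+\sum_{e'\feeds e}z_{e'}(t)\Big),
\label{eq:z}\\
x_i(t+1)&=\frac{y_i+\sum_{e^+=i}z_e(t+1)}{1-\sum_{e^+=i}w_e^2\,g_e(t)} .
\label{eq:x}
\end{align}
After rescaling, consensus propagation \cite{MVR06} is an instance with
all signs positive.

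\subsection{Relation to Prior Results}

For Ising models with unrestricted fields, the condition of Mooij and
Kappen \cite{MK07} asks that $\sum_\gamma\theta(\gamma)$ decay
exponentially in the path length. The second-moment calculation on the
tree goes back to \cite{CCST86}. Passing from a bounded number of
iterations to an unlimited number is known in coding theory as the
exchange of limits. Korada and Urbanke \cite{KU11} justify it for
certain decoders in a regime where the error rate tends to zero. The
convergence theorems for dense spin glasses \cite{CT21} and for dense
Gaussian multiuser detection \cite{MPT05} take the size of the system to
infinity first.

For Gaussian models, fixed points give exact means \cite{WF01,RVR01}.
Malioutov, Johnson and Willsky \cite{MJW06} showed that the variances
converge when the computation trees are uniformly positive definite, and
that the means may nevertheless diverge. Graph covers explain the role
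of walk-summability \cite{RT13}, and \cite{Wat26} studies the fixed
points through the spectral theory of the covering tree.

We know of no earlier proof that \eqref{eq:bp} converges on a finite
spin glass with general fields up to the transition.

\section{Convergence}

Fix $\alpha\ge1$ and $\rho\in(0,1)$, and put
\[
\Lambda=(\log n)^\alpha,\qquad R=\lceil(\log\log n)^3\rceil .
\]
We use three assumptions.
\begin{itemize}
\item[(A1)] Every degree is at most $\Lambda$.
\item[(A2)] Every ball of radius $R$ contains at most one cycle.
\item[(A3)] For every node $i$ and every $1\le t\le R$,
\[
\sum_\gamma\theta(\gamma)^2\le\Lambda\rho^t ,
\]
both for the sum over paths of length $t$ that start at $i$ and for the
sum over those that end at $i$.
\end{itemize}
No expansion, regularity or randomness is required of the graph.

\begin{theorem}\label{th:ising}
Fix $\lambda\in(\sqrt\rho,1)$, and let $n$ be sufficiently large in
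terms of $\alpha,\rho,\lambda$. Suppose that (A1)--(A3) hold with
$\theta_e=\tanh J_e$, and that every $J_e\le\Lambda$. Fix any
$h\in\R^n$ and any $u(0)\in[-\Lambda,\Lambda]^{\vec E}$. With
probability at least $1-n^{-3}$ over the signs, the following hold:
\begin{itemize}
\item[(i)] The iteration \eqref{eq:bp} converges to a fixed point $u^*$,
and $\|u(t)-u^*\|_2\le n\lambda^t$ for all $t\ge0$.
\item[(ii)] The iteration started from zero converges to the same $u^*$.
\end{itemize}
\end{theorem}

In particular, $O(\log(n/\epsilon))$ iterations bring every message
within $\epsilon$ of its limit. The two standard diluted spin glasses
are special cases.

\begin{corollary}\label{co:random}
In each of the following models, for any fixed fields and any uniformly
bounded initial messages, belief propagation converges geometrically
with probability tending to one.
\begin{itemize}
\item[(i)] The graph is uniformly random and $d$-regular, with $d\ge3$
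fixed. The couplings are $\pm J$, and $(d-1)\tanh^2J<1$.
\item[(ii)] The graph is Erd\H{o}s--R\'enyi with edge probability $d/n$.
The couplings are independent copies of a bounded symmetric random
variable $J$, and $d\,\E\tanh^2J<1$.
\end{itemize}
\end{corollary}

These are the classical locations of the spin-glass transition in zero
field \cite{Th86,VB85}.

The proofs are in the appendices. Theorem~\ref{th:ising} rests on two
ideas. First, we freeze the linearization of \eqref{eq:bp} after
$O(\log\log n)$ iterations and bound the norms of its powers. Each
frozen weight depends only on signs behind it. Cancellation can
therefore fail only if the vector being multiplied depends on signs
ahead of it, and a trace inequality shows that the worst vector depends
only weakly on individual signs.

Second, we show that the true messages stay close to the frozen ones
forever. While they do, the norm bound makes the messages entering a
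ball almost independent of the signs inside it. The tree calculation
then applies once more and keeps the messages close for another step.

\section{Convergence Time for Gaussian Models}

Let $W_{\mathcal T}$ be the operator with entries $w_{ij}$ on the
universal cover of the graph. The computation trees of the algorithm are
finite subtrees of this cover, on which signs can be removed by a change
of variables. If $\|W_{\mathcal T}\|>1$, some computation tree is not
positive definite, and \eqref{eq:g} breaks down for every choice of
signs \cite{MJW06}. The next theorem covers the other side of this
threshold.

\begin{theorem}\label{th:gauss}
Fix $\kappa\in(0,1)$, set
\[
\mu=\frac{\kappa}{1+\sqrt{1-\kappa^2}},
\]
and fix $\lambda\in(\mu,1)$. Suppose that (A1) and (A2) hold, that
$\|W_{\mathcal T}\|\le\kappa$, and that $n$ is sufficiently large in
terms of $\alpha,\kappa,\lambda$. With probability at least $1-n^{-3}$,
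the matrix $I-W$ is invertible and, for all $y\in\R^n$ and $t\ge1$,
\[
\|x(t)-(I-W)^{-1}y\|_2\le n\lambda^t\|y\|_2 .
\]
\end{theorem}

The number $\mu$ is the convergence factor of Chebyshev iteration tuned
to the interval $[-\kappa,\kappa]$. Since
$1-\mu\sim\sqrt{2(1-\kappa)}$ as $\kappa\uparrow1$, relative accuracy
$\epsilon$ takes
\[
O\Big(\frac{\log(n/\epsilon)}{\sqrt{1-\kappa}}\Big)
\]
iterations. The corresponding bound for Jacobi iteration on a matrix of
norm $\kappa$ has $1-\kappa$ in the denominator. Message passing can
also be accelerated by tuning parameters to the spectrum \cite{RebT17}.
Here the recursion \eqref{eq:g} does the tuning itself.

\section{Comparison with Worst-Case Conditions}

On a $d$-regular graph with equal magnitudes, the guarantees compare as
follows.
\begin{center}
\begin{tabular}{l|c|c}
 & all signs \cite{MK07,MJW06} & random signs \\ \hline
Ising & $(d-1)\theta<1$ & $\sqrt{d-1}\,\theta<1$\\
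Gaussian & $d\,w<1$ & $2\sqrt{d-1}\,w<1$
\end{tabular}
\end{center}
In both cases the admissible couplings grow by a factor of order
$\sqrt d$.

Neither entry on the right can be improved. In the Gaussian case, if
$2\sqrt{d-1}\,w>1$ and the girth is large, then $I-W$ is not even
positive definite, because a large ball already fails to be. So on these
graphs, apart from the boundary case, belief propagation converges for
typical signs whenever the model defines a Gaussian distribution. In the
Ising case we have the following converse.

\begin{theorem}\label{th:sharp}
Let the graph be $d$-regular with $d\ge3$, let $h=0$, and let
$\theta_e=\theta$ with $(d-1)\theta^2>1$. For every choice of signs,
zero is a fixed point of \eqref{eq:bp}, and the set of initial messages
from which the iteration converges to zero has Lebesgue measure zero.
\end{theorem}

Thus, beyond the threshold, the conclusion of Theorem~\ref{th:ising}
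fails for almost every initial condition.

Our results have limits. They concern synchronous updates and initial
messages chosen independently of the signs. They do not cover dense
graphs. For Ising models they establish convergence, and we make no
claim about the accuracy of the limiting beliefs. Finally, the threshold
is sharp when fields are unrestricted, but a particular nonzero field
should enlarge the region of convergence. The stability calculations of
\cite{Th86,Kab03} suggest the following statement, which we have not
proved.

\begin{conjecture}
Consider model (i) of Corollary~\ref{co:random} with a constant field,
without the restriction on $J$. Suppose that under density evolution the
cavity field converges in law to $H$, and that $(d-1)\,\E f'(H)^2<1$.
Then belief propagation converges with probability tending to one.
\end{conjecture}

\appendices

\section{Products of Non-Backtracking Matrices}\label{ap:matrix}

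In this appendix (A1)--(A3) hold for strengths $\theta_e$ that may
depend on the orientation of $e$. Fix
$\sqrt\rho<\lambda_1<\lambda_2<\lambda<1$. We take $n$ large, so that
$R+1\le\Lambda$ and any quantity depending only on $\rho$ and the
$\lambda$'s is at most $\Lambda$. The letter $c$ denotes an absolute
constant whose value may change. Unmarked norms are Euclidean or
operator norms.

Let $\N$ be the matrix indexed by $\vec E$ with $\N_{ee'}=1$ if
$e'\feeds e$, and $\N_{ee'}=0$ otherwise. Then $\|\N\|\le\Lambda$. Call
a matrix {\it dominated} if it equals $\diag(\beta)\N$ with
$|\beta_e|\le\theta_e$ for all $e$. By (A3), $\theta_e^2\le\Lambda$, so
a dominated matrix has norm at most $\Lambda^2$.

\subsection{Preliminary Lemmas}

A {\it pseudoforest} is a graph with at most one cycle in each
component. On a pseudoforest no cancellation is needed. The proof of the
first lemma follows that of Haagerup's inequality \cite{Haa79}.

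\begin{lemma}\label{le:forest}
Let $P$ be a product of $t\le R$ dominated matrices. Suppose that the
nodes within distance $t+1$ of a set $S$ induce a pseudoforest $F$. If
$v$ is supported on edges with tail in $S$, then
\[
\max\{\|Pv\|,\|P^\top v\|\}\le\Lambda^3\rho^{t/2}\|v\| .
\]
\end{lemma}
\begin{IEEEproof}
It suffices to bound, for arbitrary vectors $v$ and $v'$, the sum of
$|v(e_0)|\,\theta_{e_1}\cdots\theta_{e_t}|v'(e_t)|$ over paths
$e_0\feeds\cdots\feeds e_t$ in $F$.

Orient $F$ so that each node has at most one outgoing edge. A path that
enters a node against the orientation has used that node's outgoing
edge, so it must also leave against the orientation. Hence, for some
$0\le s\le t$, the edges $e_1,\dots,e_s$ follow the orientation and
$e_{s+1},\dots,e_t$ oppose it.

Fix $s$ and let $o=e_s^+$. The edge $e_0$ determines $e_1,\dots,e_s$ and
$o$. The edge $e_t$ determines $e_{s+1},\dots,e_t$ and $o$. These paths
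therefore contribute at most
\[
\sum_o\Big(\sum_{e_0\mapsto o}\theta_{e_1}\cdots\theta_{e_s}|v(e_0)|\Big)
\Big(\sum_{e_t\mapsto o}\theta_{e_{s+1}}\cdots\theta_{e_t}|v'(e_t)|\Big).
\]
By (A1) and (A3), the squared coefficients in the two brackets sum to at
most $\Lambda^2\rho^s$ and $\Lambda\rho^{t-s}$. Applying the
Cauchy--Schwarz inequality within each bracket and then over $o$ gives
$\Lambda^{3/2}\rho^{t/2}\|v\|\|v'\|$. Now sum over $s$.
\end{IEEEproof}

Let $r,\ell,r_*$ be positive integers with $r+\ell+2\le r_*\le R/20$. We
choose them below. Let $Z$ be the set of nodes whose ball of radius
$r_*$ contains a cycle. Call $e$ {\it regular} if $e^-\notin Z$.

\begin{lemma}\label{le:geom}
For every node $o$, the nodes within distance $2r_*$ of $Z\cup\{o\}$
induce a pseudoforest.
\end{lemma}
\begin{IEEEproof}
Call a cycle short if it lies in a ball of radius $r_*$, and choose a
base node on each short cycle. By (A2), the bases of distinct short
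cycles are more than $R-2r_*\ge18r_*$ apart. The set in question is
covered by the balls of radius $3r_*$ about the bases and the ball of
radius $2r_*$ about $o$. The last ball meets or is adjacent to at most
one of the others. Each component thus lies in a ball of radius
$8r_*\le R$, and (A2) applies.
\end{IEEEproof}

\subsection{Weights That Depend on the Signs}

For $e\in\vec E$, let $U_e$ be the set of undirected edges that occur
among $e_1,\dots,e_j$ in some path
$e_j\feeds\cdots\feeds e_1\feeds e$ with $j\le r$. For an undirected
edge $b$, let $\sigma^b$ be $\sigma$ with the sign of $b$ reversed. For
any function $X$ of the signs, write $X_b=X(\sigma^b)$.

\begin{lemma}\label{le:norm}
Let the functions $D_e(\sigma)$ satisfy the following:
\begin{itemize}
\item[(i)] $|D_e|\le\theta_e$, and $D_e=0$ unless $e$ is regular.
\item[(ii)] $D_e$ depends only on the signs in $U_e$.
\item[(iii)] $\sum_b(D_e(\sigma)-D_e(\sigma^b))^2\le\Lambda^5$ for all
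$e$ and $\sigma$.
\end{itemize}
Put $B=\diag(\sigma_eD_e)\N$. There is an absolute constant $c_0\ge0$
such that, with probability at least $1-n^{-4}$,
\begin{equation}\label{eq:norm}
\|B^t\|\le\Lambda^{c_0}\lambda_1^t\qquad\text{for all }0\le t\le\ell .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Define
\[
Y=\sum_{t=0}^\ell\lambda_1^{-2t}(B^t)^\top B^t,\qquad\chi=\|Y\| .
\]
Then $\|B^t\|\le\sqrt\chi\,\lambda_1^t$ for $t\le\ell$, so it suffices
to bound $\chi$.

{\it Step 1: cancellation.} We claim that every random vector
$\phi=\phi(\sigma)$ satisfies
\begin{equation}\label{eq:step1}
\E\,\phi^\top Y\phi\le\Lambda^c\big(\E\|\phi\|^2+\mathcal E\big),
\qquad\text{where }\mathcal E=\sum_b\E\|\phi-\phi_b\|^2 .
\end{equation}
For $1\le t\le\ell$, write $(B^t\phi)(e)=\sigma_ev_t(e)$ and
$a_t(e)=(\E\,v_t(e)^2)^{1/2}$. Both $v_t(e)$ and $a_t(e)$ vanish unless
$e$ is regular.

Let $t\ge2$, let $e$ be regular, and put $i=e^-$. Let $Q_i$ denote
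averaging over the signs of the edges at $i$. Then
\begin{equation}\label{eq:split}
v_t(e)=D_e\Big[\sum_{e'\feeds e}\sigma_{e'}Q_iv_{t-1}(e')
+\sum_{e'\feeds e}\sigma_{e'}(I-Q_i)v_{t-1}(e')\Big].
\end{equation}
The terms of the first sum are orthogonal in $L^2$, since they carry
distinct signs at $i$ and do not otherwise depend on those signs. Let
$p_t(e)$ be the $L^2$ norm of the second sum, and set $p_t(e)=0$ for
irregular $e$. We obtain
\begin{equation}\label{eq:rec}
a_t\le\mathcal Sa_{t-1}+\theta p_t,\qquad
(\mathcal Sa)(e)=\theta_e\Big(\sum_{e'\feeds e}a(e')^2\Big)^{1/2},
\end{equation}
where $\theta p_t$ is the entrywise product.

To bound $p_t$, expand $v_{t-1}(e')$ as a sum over paths
$e_0\feeds\cdots\feeds e_{t-1}=e'$. The coefficient of $\phi(e_0)$ is
$D_{e'}\prod_{s=1}^{t-2}\sigma_{e_s}D_{e_s}$. The ball of radius $r_*$
about $i$ is a tree, so by (ii) this coefficient involves no sign at
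$i$. Hence $I-Q_i$ acts only on $\phi(e_0)$.

Each $e_0$ occurs in at most one path into $e$. The squared coefficients
sum to at most $\Lambda^2\rho^{t-1}$. The Cauchy--Schwarz and
Efron--Stein inequalities now give
\[
p_t(e)^2\le\Lambda^2\rho^{t-1}\sum_{e_0}\sum_{b\ni i}
\E\big(\phi(e_0)-\phi_b(e_0)\big)^2 .
\]
Each $b$ contains the tail of at most $2\Lambda$ directed edges.
Therefore $\|p_t\|^2\le2\Lambda^3\rho^{t-1}\mathcal E$ for $t\ge2$.

For $t=1$ we have $a_1\le\theta p_1$, where
$p_1(e)=\sum_{e'\feeds e}(\E\,\phi(e')^2)^{1/2}$. This satisfies
$\|p_1\|^2\le\Lambda^2\,\E\|\phi\|^2$.

The map $\mathcal S$ is monotone and subadditive on nonnegative vectors,
and (A3) gives $\|\mathcal S^ja\|^2\le\Lambda\rho^j\|a\|^2$. Iterating
\eqref{eq:rec},
\[
\big(\E\|B^t\phi\|^2\big)^{1/2}=\|a_t\|
\le\sum_{s=1}^t\Lambda\rho^{(t-s)/2}\|p_s\|
\le\Lambda^c\rho^{t/2}\big(\E\|\phi\|^2+\mathcal E\big)^{1/2}.
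\]
Since $\rho<\lambda_1^2$, summing the squares proves \eqref{eq:step1}.

{\it Step 2: sensitivity of $Y$.} We claim that, for every $\sigma$,
\begin{equation}\label{eq:step2}
\sum_b(Y-Y_b)^2\preceq\Lambda^c\chi^2I .
\end{equation}
Write $B-B_b=\diag(\eta^b)\N$. By (i) and (iii),
$\sum_b(\eta^b_e)^2\le\Lambda^6$ for every $e$. Thus, for any vector
$\psi$,
\begin{equation}\label{eq:eta}
\sum_b\|\diag(\eta^b)\psi\|^2\le\Lambda^6\|\psi\|^2 .
\end{equation}
We use the two telescoping identities
\begin{align*}
B^t-B_b^t&=\sum_{j=0}^{t-1}B_b^{\,t-1-j}\diag(\eta^b)\,\N B^j,\\
(B^t-B_b^t)^\top&=\sum_{j=0}^{t-1}(B_b^{\,t-1-j})^\top
\N^\top\diag(\eta^b)(B^j)^\top .
\end{align*}
By (ii), in each term the power of $B_b$ acts on a vector supported on
edges with tail within distance $r+2$ of $b$. By (A2),
Lemma~\ref{le:forest} applies to that power, and contributes the factor
$\Lambda^3\rho^{(t-1-j)/2}$. Combine this with \eqref{eq:eta}, the bound
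$\|B^j\|\le\sqrt\chi\,\lambda_1^j$, and Minkowski's inequality. For
$t\le\ell$ we get
\begin{equation}\label{eq:powers}
\Big(\sum_b\|(B^t-B_b^t)\psi\|^2\Big)^{1/2}
\le\Lambda^c\sqrt\chi\,\lambda_1^t\|\psi\|,
\end{equation}
and the same bound holds for the transposes. In particular,
$\|B_b^t\|\le\Lambda^c\sqrt\chi\,\lambda_1^t$ for every $b$. Finally,
\[
Y-Y_b=\sum_{t=1}^\ell\lambda_1^{-2t}
\big[(B^t-B_b^t)^\top B^t+(B_b^t)^\top(B^t-B_b^t)\big].
\]
Applying \eqref{eq:powers} to each of the at most $2\Lambda$ terms gives
$(\sum_b\|(Y-Y_b)\psi\|^2)^{1/2}\le\Lambda^c\chi\|\psi\|$. This is
\eqref{eq:step2}.

{\it Step 3: a trace inequality.} This step uses a device from the
theory of matrix Efron--Stein inequalities \cite{PMT16}. Let
$k=\lceil5\log n\rceil$. For $s,s'\ge0$,
\[
(s^k-s'^k)^2\le k^2(s-s')^2(s^{2k-2}+s'^{2k-2}).
\]
Expanding in eigenbases of $Y$ and $Y_b$ turns this into
\[
\|Y^k-Y_b^k\|_F^2\le k^2\tr\big[(Y-Y_b)^2(Y^{2k-2}+Y_b^{2k-2})\big].
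\]
The two terms on the right have equal expectations, because
$\sigma\mapsto\sigma^b$ preserves the distribution of the signs.

Put $\Theta=\tr Y^{2k+1}$. Apply \eqref{eq:step1} to each column of
$Y^k$, and then use \eqref{eq:step2}:
\[
\E\,\Theta\le\Lambda^c\Big(\E\tr Y^{2k}+\sum_b\E\|Y^k-Y_b^k\|_F^2\Big)
\le\Lambda^c\,\E\big[\chi^2\tr Y^{2k-2}\big].
\]
The dimension is at most $n^2$. By H\"older's inequality,
$\chi^2\tr Y^{2k-2}\le n^{6/(2k+1)}\Theta^{2k/(2k+1)}$. Jensen's
inequality then gives $\E\,\Theta\le n^6\Lambda^{c(2k+1)}$. Since
$\chi^{2k+1}\le\Theta$, Markov's inequality shows that
$\chi\le\Lambda^c\exp(1)$ except with probability at most
$n^6\exp(-2k-1)\le n^{-4}$.
\end{IEEEproof}

\subsection{Perturbed Products}

The constant $c_0$ does not depend on $r,\ell,r_*$, so we may now choose
these. Put
\[
\delta=\Lambda^{-c_0-3},\qquad K=\Lambda^{c_0+4}.
\]
Let $\ell$ and $r$ be the least positive integers with
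\begin{equation}\label{eq:lr}
K\lambda_2^\ell\le\lambda^\ell,\qquad\Lambda^8\rho^r\le\delta^2 .
\end{equation}
Put $K'=K\Lambda^{3r+3}$, let $m$ be the least positive integer with
\begin{equation}\label{eq:m}
K'\Lambda^{2r+5}\lambda^m\le\delta/4,
\end{equation}
and set $r_*=r+m+2\ell+2$. Then $\ell$ and $r$ are $O(\log\log n)$,
while $m$ and $r_*$ are $O((\log\log n)^2)$. Hence $r_*\le R/20$ for
large $n$, and $K'\Lambda^{O(r)}=n^{o(1)}$.

For a node $o$, let $Z_o$ be the union of $Z$ and the ball of radius
$r+m$ about $o$. Call a dominated matrix $\diag(\beta)\N$ {\it
$o$-close} if $|\beta_e-\sigma_eD_e|\le2\delta$ whenever
$e^-\notin Z_o$.

\begin{lemma}\label{le:robust}
Suppose that \eqref{eq:norm} holds, and fix $o$. Let $B_1,\dots,B_t$ be
dominated matrices, where $t$ is arbitrary. If all of them except
possibly the first $r+1$ are $o$-close, then
\[
\|B_t\cdots B_1\|\le K'\lambda^t .
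\]
\end{lemma}
\begin{IEEEproof}
First suppose that $t\le\ell$ and that all the matrices are $o$-close.
Split a vector as $v=v'+v''$, where $v'$ is its restriction to the edges
with tail within distance $\ell$ of $Z_o$. By Lemmas~\ref{le:forest} and
\ref{le:geom}, the image of $v'$ has norm at most
$\Lambda^3\rho^{t/2}\|v\|$.

The image of $v''$ involves no coefficient $\beta_e$ with $e^-\in Z_o$.
We may therefore replace those coefficients by $\sigma_eD_e$, after
which $\|B_s-B\|\le2\delta\Lambda$. Expand the product in the
differences $B_s-B$ and use \eqref{eq:norm}. Its norm is at most
\[
\sum_{j=0}^t\binom tj\Lambda^{c_0(j+1)}\lambda_1^{t-j}(2\delta\Lambda)^j
=\Lambda^{c_0}(\lambda_1+2\Lambda^{-2})^t\le\Lambda^{c_0}\lambda_2^t .
\]
Together, the two parts give $\|B_t\cdots B_1\|\le K\lambda_2^t$.

Cut a longer product of $o$-close matrices into blocks of length $\ell$.
By \eqref{eq:lr}, its norm is at most $K\lambda^t$. Each exceptional
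matrix costs a further factor of at most
$\Lambda^2/\lambda\le\Lambda^3$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:ising}}

We keep the parameters of Appendix~\ref{ap:matrix}. By \eqref{eq:f}, all
messages lie in $[-\Lambda,\Lambda]$ at all times.

\subsection{The Frozen Linearization}

For a message vector $v$, let $\Phi_e(\sigma,v)$ be the value of
$H_e(r)$ when \eqref{eq:bp} is started from $v$. Thus every run
satisfies $H_e(t)=\Phi_e(\sigma,u(t-r))$ for $t\ge r$.

Let $e$ be regular. Then $U_e$ is a tree rooted at $e^-$. The value
$\Phi_e(\sigma,v)$ depends only on the signs in $U_e$ and on the entries
of $v$ at the {\it entry edges}. These are the edges $e_{r+1}$ in paths
$e_{r+1}\feeds\cdots\feeds e_1\feeds e$. As a function of these entries,
$\Phi_e$ is $\Lambda^{r+1}$-Lipschitz in the maximum norm.

Set $\bar H_e=\Phi_e(\sigma,0)$. Define $D_e=f_e'(\bar H_e)$ for regular
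$e$, and $D_e=0$ otherwise. Conditions (i) and (ii) of
Lemma~\ref{le:norm} hold. To check (iii), reverse the sign of $e_j$ in a
path $e_j\feeds\cdots\feeds e_1\feeds e$. This changes $\bar H_e$ by at
most $2\Lambda\,\theta_{e_{j-1}}\cdots\theta_{e_1}$, and it changes
$D_e$ by at most twice that. By (A1) and (A3), the squared changes sum
to at most $16\Lambda^4/(1-\rho)\le\Lambda^5$. So \eqref{eq:norm} holds
with probability at least $1-n^{-4}$.

\begin{lemma}\label{le:tree}
For regular $e$ and deterministic $v\in[-\Lambda,\Lambda]^{\vec E}$,
\[
\Pr\big(|\Phi_e(\sigma,v)-\bar H_e|>\delta/4\big)\le2\exp(-\Lambda^3/32).
\]
\end{lemma}
\begin{IEEEproof}
Compare the runs started from $v$ and from $0$. For an edge $e_j$ that
lies $j$ steps behind $e$, let $X_{e_j}$ be the difference between the
two values of $H_{e_j}(r-j)$. For $j=r$ this difference is deterministic
and at most $\Lambda^2$ in absolute value. For $j<r$,
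\[
X_{e_j}=\sum_{e'\feeds e_j}\sigma_{e'}\xi_{e'},\qquad
|\xi_{e'}|\le\theta_{e'}|X_{e'}| .
\]
The summands are independent, and $\sigma_{e'}$ is independent of
$\xi_{e'}$. Hence, for real $s$,
\[
\E\cosh(sX_{e_j})=\prod_{e'\feeds e_j}\E\cosh(s\xi_{e'})
\le\prod_{e'\feeds e_j}\E\cosh(s\theta_{e'}X_{e'}).
\]
By induction and (A3), $\E\cosh(sX_e)\le\exp(s^2\Lambda^5\rho^r/2)$. The
Chernoff bound and \eqref{eq:lr} give the result.
\end{IEEEproof}

\subsection{The Messages Stay Close}

For each regular $e$, let $u^e(t)$ be the run from $u(0)$ in the model
where all signs in $U_e$ are replaced by $+1$. This run is independent
of the true signs in $U_e$. Condition on the other signs and apply
Lemma~\ref{le:tree}. A union bound shows that, with probability at least
$1-n^{-4}$,
\begin{equation}\label{eq:good}
|\Phi_e(\sigma,u^e(s))-\bar H_e|\le\delta/4
\qquad\text{for all regular $e$ and all }0\le s\le n .
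\end{equation}
The next lemma is deterministic.

\begin{lemma}\label{le:close}
If \eqref{eq:norm} and \eqref{eq:good} hold, then
$|H_e(t)-\bar H_e|\le\delta/2$ for all regular $e$ and all
$r\le t\le n$.
\end{lemma}
\begin{IEEEproof}
We use induction on $t$. Assume the claim at all times from $r$ to
$t-1$; this is vacuous for $t=r$. Fix a regular $e$, put $o=e^-$, and
let $\Delta(s)=u(s)-u^e(s)$. By the mean value theorem,
\[
\Delta(s+1)=B_s\Delta(s)+\xi(s),\qquad\Delta(0)=0 .
\]
Here $B_s$ is dominated. Its coefficient at $e'$ is $\sigma_{e'}$ times
the value of $f_{e'}'$ at a point between the two runs' values of
$H_{e'}(s)$. The vector $\xi(s)$ accounts for the altered signs. It is
supported on the orientations of edges in $U_e$, and its entries are at
most $2\Lambda$ in absolute value. So $\|\xi(s)\|\le\Lambda^{r+3}$.
Solving the recursion,
\begin{equation}\label{eq:duhamel}
\Delta(s)=\sum_{j=0}^{s-1}B_{s-1}\cdots B_{s-j}\,\xi(s-1-j).
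\end{equation}
Call the terms with $j<m$ {\it recent} and the others {\it old}.

Recent terms are supported inside the ball of radius $r+m$ about $o$,
which is a tree. They also vanish on the entry edges of $e$. Indeed, a
path in a tree that has begun to move away from $o$ never turns back. A
path starting in $U_e$ therefore cannot traverse an edge that points
toward $o$ from distance $r+1$.

Put $\tau=K'\Lambda^{r+4}\lambda^m$, so that
$\Lambda^{r+1}\tau\le\delta/4$ by \eqref{eq:m}. We show by induction on
$s\le t$ that the old terms of $\Delta(s)$ sum to a vector of norm at
most $\tau$.

Let $r\le s'<s$, and let $e'$ have its tail outside $Z_o$. Only old
terms affect the edges feeding $e'$. The two runs' values of
$H_{e'}(s')$ thus differ by at most $\Lambda\tau\le\delta/4$. The value
in the true run is within $\delta/2$ of $\bar H_{e'}$, by the outer
induction hypothesis. Since $|f_{e'}''|\le2$, the matrix $B_{s'}$ is
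$o$-close. Lemma~\ref{le:robust} now bounds the old terms in
\eqref{eq:duhamel} by
\[
\sum_{j\ge m}K'\lambda^j\Lambda^{r+3}\le\tau ,
\]
which completes the inner induction.

Take $s=t-r$. On every entry edge of $e$, the vectors $u(s)$ and
$u^e(s)$ differ by at most $\tau$. Hence
\[
|H_e(t)-\bar H_e|
\le|\Phi_e(\sigma,u(s))-\Phi_e(\sigma,u^e(s))|
+|\Phi_e(\sigma,u^e(s))-\bar H_e|
\le\Lambda^{r+1}\tau+\delta/4\le\delta/2 .
\]
\end{IEEEproof}

\subsection{Overall Convergence}

\begin{IEEEproof}[Proof of Theorem~\ref{th:ising}]
Assume \eqref{eq:norm}, and assume \eqref{eq:good} both for the run from
$u(0)$ and for the run from zero. These events hold together with
probability at least $1-3n^{-4}\ge1-n^{-3}$.

Consider either run, and let $\Delta(t)=u(t+1)-u(t)$. Then
$\Delta(t)=\tilde B_t\Delta(t-1)$, where $\tilde B_t$ is dominated and
has slopes evaluated between $H(t-1)$ and $H(t)$. Suppose that, for some
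$T$,
\begin{equation}\label{eq:tube}
|H_e(s)-\bar H_e|\le\delta
\qquad\text{for all regular $e$ and all }r\le s\le T .
\end{equation}
Then $\tilde B_t$ is $o$-close for every node $o$ whenever $r<t\le T$.
Since $\|\Delta(0)\|\le2\Lambda\sqrt{n\Lambda}$, Lemma~\ref{le:robust}
gives
\begin{equation}\label{eq:inc}
\|\Delta(t)\|\le n^{1/2+o(1)}\lambda^t\qquad\text{for }t\le T .
\end{equation}

By Lemma~\ref{le:close}, \eqref{eq:tube} holds for $T=n$, even with
$\delta/2$ in place of $\delta$. If it holds for some $T\ge n$, then
\eqref{eq:inc} yields
\[
|H_e(T+1)-H_e(n)|\le\Lambda\sum_{t=n}^T\|\Delta(t)\|\le\delta/2
\]
for large $n$, so it holds for $T+1$. Thus \eqref{eq:tube} and
\eqref{eq:inc} hold for all $T$. Summing \eqref{eq:inc} gives
convergence and the rate in part~(i). The limit is a fixed point by
continuity.

Both runs satisfy \eqref{eq:tube} for all $T$. From time $r$ on, their
difference is therefore multiplied by an $o$-close matrix at each step.
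It tends to zero by Lemma~\ref{le:robust}, which proves part~(ii).
\end{IEEEproof}

\section{Proof of Corollary~\ref{co:random}}

In both models, with probability tending to one, all degrees are at most
$\log n$, and every ball of radius a small constant times $\log n$
contains at most one cycle \cite{LS10,BLM18}. This gives (A1) and (A2).
Given the graph and the magnitudes, the signs may be taken independent
and uniform. In model (i), (A3) holds for any $\rho<1$ exceeding
$(d-1)\tanh^2J$. It remains to check (A3) in model (ii).

Let $\theta=\tanh|J|$. Choose $\rho<1$ larger than both $d\,\E\theta^2$
and the essential supremum of $\theta^2$. Consider a branching process
with Binomial$(n,d/n)$ offspring and independent edge strengths
distributed as $\theta$. Let $M_t$ be the sum of $\theta(\gamma)^2$ over
its paths of length $t$ from the root.

For a small constant $s_0>0$, we have $\E\exp(sM_t)\le1+2s\rho^t$
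whenever $0\le s\rho^t\le s_0$. This is clear for $t=0$. The inductive
step uses $\theta^2\le\rho$:
\[
\E\exp(sM_t)\le\exp\big(d\,\E[\exp(s\theta^2M_{t-1})-1]\big)
\le\exp\big(2s\rho^{t-1}d\,\E\theta^2\big)\le1+2s\rho^t .
\]
The breadth-first search tree from any node is dominated by this
process. By Markov's inequality and a union bound, with probability
tending to one, all search trees have path sums at most
$(\log n)^2\rho^t$ for all $t\le R$.

Now take a path of length $t\le R$ from a node $i$. Cut it at its last
visit to the cycle in the ball of radius $R$ about $i$, or at its start
if there is no such visit. For each length $j$, there are at most two
possible initial segments, one for each direction around the cycle. Each
has squared strength at most $\rho^j$. The rest of the path is the
unique shortest path between its endpoints, so it lies in the search
tree of its first node. The full path sum is thus at most
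$2(R+1)(\log n)^2\rho^t$. Strengths are symmetric, so the same holds for
paths ending at $i$. This is (A3) with $\alpha=3$.
\hfill\IEEEQED

\section{Proof of Theorem~\ref{th:gauss}}

We first verify (A3), using the polynomial approximation argument of
\cite{DMS84}. The identity
\[
\frac1{1-\kappa\cos\varphi}
=\frac{1+2\sum_{j\ge1}\mu^j\cos j\varphi}{\sqrt{1-\kappa^2}}
\]
shows that $1/(1-s)$ is within $C\mu^t$ of a polynomial of degree less
than $t$, uniformly on $[-\kappa,\kappa]$. Here $C$ depends only on
$\kappa$. Put $\rho=\mu^2$.

By Schur complements, $g_e(t)$ is the root entry of $(I-W_T)^{-1}$,
where $T$ is the tree of paths behind $e$, truncated at depth $t$, and
$W_T$ has entries $w_{ij}$. Let $g_e$ be the root entry for the
untruncated tree. Both trees lie in the universal cover, so their
operators have norm at most $\kappa$. Polynomials of degree less than
$2t$ have the same root entry on both. Therefore
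\begin{equation}\label{eq:gconv}
1\le g_e(t)\le g_e\le\frac1{1-\kappa},\qquad g_e-g_e(t)\le2C\rho^t .
\end{equation}
The denominator of \eqref{eq:x} is the reciprocal of a root entry of the
same kind, so it lies in $[1-\kappa,1]$.

Set $\theta_e=w_eg_e$ and $G=(I-W_{\mathcal T})^{-1}$. If a path
$\gamma$ lifts to a path from $i$ to $j$ in the cover, then elimination
along the path gives $\theta(\gamma)=G_{ij}/G_{jj}\le G_{ij}$. A
polynomial in $W_{\mathcal T}$ of degree less than $t$ vanishes at pairs
of nodes at distance $t$. Hence, with either endpoint fixed,
\[
\sum_\gamma\theta(\gamma)^2\le C^2\rho^t ,
\]
and (A3) holds for large $n$.

Apply Lemma~\ref{le:norm} with $D_e=\theta_e$ for regular $e$ and
$D_e=0$ otherwise, and assume \eqref{eq:norm}. Write \eqref{eq:z} as
$z(t+1)=B_tz(t)+q_t$, and let $B_\infty$ and $q_\infty$ be the limits of
the coefficients. All these matrices are dominated. By \eqref{eq:gconv}
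and \eqref{eq:lr}, $B_\infty$ and the $B_t$ with $t\ge r$ are $o$-close
for every $o$.

By Lemma~\ref{le:robust}, $z^*=(I-B_\infty)^{-1}q_\infty$ exists and
$\|z^*\|\le n^{o(1)}\|y\|$. Moreover,
\[
z(t+1)-z^*=B_t(z(t)-z^*)+(B_t-B_\infty)z^*+(q_t-q_\infty),
\]
and the last two terms have norm at most $n^{o(1)}\rho^t\|y\|$. Since
$\rho<\lambda$, Lemma~\ref{le:robust} gives
$\|z(t)-z^*\|\le n^{o(1)}\lambda^t\|y\|$. Together with
\eqref{eq:gconv}, this shows that $x(t)$ has a limit $x^*$ and that
$\|x(t)-x^*\|\le n\lambda^t\|y\|$.

That $x^*$ is exact is standard \cite{WF01,RVR01}. We check it directly,
since we have not assumed that $I-W$ is positive definite. Use the
subscript $ij$ for the edge from $i$ to $j$. Let $P_i>0$ be the limiting
denominator of \eqref{eq:x}, so that $1/g_{ij}=P_i+w_{ij}^2g_{ji}$. At
the fixed point,
\[
z^*_{ij}/g_{ij}+W_{ij}z^*_{ji}=W_{ij}P_ix_i^* ,
\]
and likewise with $i$ and $j$ exchanged. This pair of equations has
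determinant $P_i/g_{ji}>0$, and its solution is
$z^*_{ji}=W_{ij}x_j^*-w_{ij}^2g_{ji}x_i^*$. Substituting into
$P_ix_i^*=y_i+\sum_jz^*_{ji}$ gives $(I-W)x^*=y$. As $y$ was arbitrary,
$I-W$ is invertible.
\hfill\IEEEQED

\section{Proof of Theorem~\ref{th:sharp}}

Zero is a fixed point because $f_e(0)=0$. The Jacobian there is
$\theta\diag(\sigma)\N$. Let $\psi$ be an eigenvector of the signed
adjacency matrix, with eigenvalue $a$. The roots of
$\zeta^2-a\zeta+d-1=0$ have product $d-1$, so one of them satisfies
$|\zeta|\ge\sqrt{d-1}$. As in the Ihara--Bass formula, put
$v_{ij}=\zeta\sigma_{ij}\psi_i-\psi_j$. Then
\[
(\N v)_{ij}=\zeta(a\psi_i-\sigma_{ij}\psi_j)-(d-1)\psi_i
=\zeta\sigma_{ij}v_{ij}.
\]
Choosing $i$ to maximize $|\psi_i|$ shows that $v\ne0$. The Jacobian
therefore has the eigenvalue $\theta\zeta$, whose modulus exceeds one.

Up to permutations of its rows and columns, $\N$ is block diagonal with
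$d\times d$ blocks $\mathbf 1\mathbf 1^\top-I$. So $\N$ is invertible.
Since $f_e'>0$, the update map is a local diffeomorphism everywhere.

We use the center-stable manifold theorem \cite[Theorem III.7]{Shub87}.
If the Jacobian of a local diffeomorphism at a fixed point has an
eigenvalue of modulus greater than one, then the points whose orbits
remain in a small neighborhood of the fixed point lie on a submanifold
of positive codimension. Any orbit that converges to zero eventually
enters this null set. Preimages of null sets under a local
diffeomorphism are null, and a countable union of them is null.
\hfill\IEEEQED

\begin{thebibliography}{99}

\bibitem{MVR06} C.~C. Moallemi and B.~Van Roy, ``Consensus
propagation,'' {\it IEEE Trans. Inf. Theory}, vol.~52, no.~11, 2006.

\bibitem{BSS08} M.~Bayati, D.~Shah, and M.~Sharma, ``Max-product for
maximum weight matching: Convergence, correctness, and LP duality,''
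{\it IEEE Trans. Inf. Theory}, vol.~54, 2008.

\bibitem{Koehler19} F.~Koehler, ``Fast convergence of belief propagation
to global optima: Beyond correlation decay,'' in {\it Proc. NeurIPS},
2019.

\bibitem{TJ02} S.~Tatikonda and M.~I. Jordan, ``Loopy belief propagation
and Gibbs measures,'' in {\it Proc. UAI}, 2002.

\bibitem{Ihler05} A.~T. Ihler, J.~W. Fisher, and A.~S. Willsky, ``Loopy
belief propagation: Convergence and effects of message errors,'' {\it J.
Mach. Learn. Res.}, vol.~6, 2005.

\bibitem{MK07} J.~M. Mooij and H.~J. Kappen, ``Sufficient conditions for
convergence of the sum-product algorithm,'' {\it IEEE Trans. Inf.
Theory}, vol.~53, 2007.

\bibitem{MJW06} D.~M. Malioutov, J.~K. Johnson, and A.~S. Willsky,
``Walk-sums and belief propagation in Gaussian graphical models,'' {\it
J. Mach. Learn. Res.}, vol.~7, 2006.

\bibitem{MVR09} C.~C. Moallemi and B.~Van Roy, ``Convergence of min-sum
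message passing for quadratic optimization,'' {\it IEEE Trans. Inf.
Theory}, vol.~55, 2009.

\bibitem{RU01} T.~Richardson and R.~Urbanke, ``The capacity of
low-density parity-check codes under message-passing decoding,'' {\it
IEEE Trans. Inf. Theory}, vol.~47, 2001.

\bibitem{CCST86} J.~T. Chayes, L.~Chayes, J.~P. Sethna, and D.~J.
Thouless, ``A mean field spin glass with short-range interactions,''
{\it Commun. Math. Phys.}, vol.~106, 1986.

\bibitem{Kab03} Y.~Kabashima, ``Propagating beliefs in spin-glass
models,'' {\it J. Phys. Soc. Japan}, vol.~72, 2003.

\bibitem{MK05} J.~M. Mooij and H.~J. Kappen, ``On the properties of the
Bethe approximation and loopy belief propagation on binary networks,''
{\it J. Stat. Mech.}, P11012, 2005.

\bibitem{Bor20} C.~Bordenave, ``A new proof of Friedman's second
eigenvalue theorem and its extension to random lifts,'' {\it Ann. Sci.
\'Ec. Norm. Sup\'er.}, vol.~53, 2020.

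\bibitem{BLM18} C.~Bordenave, M.~Lelarge, and L.~Massouli\'e,
``Nonbacktracking spectrum of random graphs: Community detection and
nonregular Ramanujan graphs,'' {\it Ann. Probab.}, vol.~46, 2018.

\bibitem{MOP20} S.~Mohanty, R.~O'Donnell, and P.~Paredes, ``Explicit
near-Ramanujan graphs of every degree,'' in {\it Proc. STOC}, 2020.

\bibitem{SM22} L.~Stephan and L.~Massouli\'e, ``Non-backtracking spectra
of weighted inhomogeneous random graphs,'' {\it Math. Stat. Learn.},
vol.~5, 2022.

\bibitem{KU11} S.~B. Korada and R.~Urbanke, ``Exchange of limits: Why
iterative decoding works,'' {\it IEEE Trans. Inf. Theory}, vol.~57,
2011.

\bibitem{CT21} W.-K. Chen and S.~Tang, ``On convergence of the cavity
and Bolthausen's TAP iterations to the local magnetization,'' {\it
Commun. Math. Phys.}, vol.~386, 2021.

\bibitem{MPT05} A.~Montanari, B.~Prabhakar, and D.~Tse, ``Belief
propagation based multi-user detection,'' in {\it Proc. Allerton Conf.},
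2005.

\bibitem{WF01} Y.~Weiss and W.~T. Freeman, ``Correctness of belief
propagation in Gaussian graphical models of arbitrary topology,'' {\it
Neural Comput.}, vol.~13, 2001.

\bibitem{RVR01} P.~Rusmevichientong and B.~Van Roy, ``An analysis of
belief propagation on the turbo decoding graph with Gaussian
densities,'' {\it IEEE Trans. Inf. Theory}, vol.~47, 2001.

\bibitem{RT13} N.~Ruozzi and S.~Tatikonda, ``Message-passing algorithms
for quadratic minimization,'' {\it J. Mach. Learn. Res.}, vol.~14, 2013.

\bibitem{Wat26} Y.~Watanabe, ``Gaussian belief propagation and periodic
Jacobi matrices on trees: Spectral curve, antibound poles, and fixed
points,'' arXiv:2611.29381, 2026.

\bibitem{Th86} D.~J. Thouless, ``Spin-glass on a Bethe lattice,'' {\it
Phys. Rev. Lett.}, vol.~56, 1986.

\bibitem{VB85} L.~Viana and A.~J. Bray, ``Phase diagrams for dilute spin
glasses,'' {\it J. Phys. C}, vol.~18, 1985.

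\bibitem{RebT17} P.~Rebeschini and S.~Tatikonda, ``Accelerated consensus
via min-sum splitting,'' in {\it Proc. NIPS}, 2017.

\bibitem{Haa79} U.~Haagerup, ``An example of a non nuclear
$C^*$-algebra, which has the metric approximation property,'' {\it
Invent. Math.}, vol.~50, 1979.

\bibitem{PMT16} D.~Paulin, L.~Mackey, and J.~A. Tropp, ``Efron--Stein
inequalities for random matrices,'' {\it Ann. Probab.}, vol.~44, 2016.

\bibitem{LS10} E.~Lubetzky and A.~Sly, ``Cutoff phenomena for random
walks on random regular graphs,'' {\it Duke Math. J.}, vol.~153, 2010.

\bibitem{DMS84} S.~Demko, W.~F. Moss, and P.~W. Smith, ``Decay rates for
inverses of band matrices,'' {\it Math. Comp.}, vol.~43, 1984.

\bibitem{Shub87} M.~Shub, {\it Global Stability of Dynamical Systems}.
Springer, 1987.

\end{thebibliography}

\end{document}
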